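\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs

\title{Token Sliding with Two Reduction Rules}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Fixed parameter tractability}
\keywords{reconfiguration, independent set, token sliding, planar graphs, chordal graphs, parameterized complexity}

\newtheorem{question}{Question}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\TS}{\textsc{Token Sliding}}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
In the \TS\ problem, $k$ tokens occupy an independent set of a graph, and we ask whether they can reach a second independent set by moving along edges, one at a time, without ever becoming adjacent. Bartier, Bousquet, and Mouawad showed that the problem is fixed-parameter tractable in $k$ on three classes: bounded-degree graphs, planar graphs, and chordal graphs of bounded clique number. Their proof uses an extended model of reconfiguration and eleven reduction rules. We give a short, self-contained proof of all three results that stays in the standard model and uses two rules. The first exchanges a connected set that can store all the tokens for another such set. The second deletes one of $k+1$ identical components. The same algorithm handles planar and chordal graphs, and it needs neither an embedding nor a clique tree. It also applies to $K_{3,q}$-minor-free graphs, and the first rule alone gives a polynomial kernel for graphs of bounded degree.
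\end{abstract}

\section{Introduction}\label{sec-intro}

A reconfiguration problem starts from two feasible solutions and asks whether small changes can lead from one to the other through feasible solutions only. Sliding-block puzzles are the classical example. The surveys of van den Heuvel~\cite{H13} and Nishimura~\cite{N18} describe many others.

\subparagraph*{Independent set reconfiguration.}
Let $I_s$ and $I_t$ be independent sets of size $k$ in a graph $G$, and put a token on each vertex of $I_s$. In \TS, which goes back to Hearn and Demaine~\cite{HD05}, a step moves one token to a neighboring vertex, and the tokens must occupy an independent set of size $k$ after every step. The question is whether they can reach $I_t$. In \textsc{Token Jumping}~\cite{KMM12} the new position need not be a neighbor of the old one.

\TS\ is \textsf{PSPACE}-complete on planar graphs~\cite{HD05} and on graphs of bounded bandwidth~\cite{W18}. Recent preprints extend the hardness to outerplanar graphs~\cite{Outer26} and to pathwidth four~\cite{Small26}. It is therefore natural to look for fixed-parameter tractable (\FPT) algorithms, which run in time $f(k)\cdot n^{O(1)}$ for a computable function $f$. For \textsc{Token Jumping} they exist on planar graphs~\cite{IKO14} and on all graphs excluding a fixed biclique as a subgraph~\cite{BMP17}. Sliding is harder to analyze, because free space is of no use to a token that cannot get to it.

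The main result of Bartier, Bousquet, and Mouawad~\cite{BBM} is that \TS\ is nevertheless \FPT\ on bounded-degree graphs, on planar graphs, and on chordal graphs of bounded clique number. They work in \emph{galactic graphs}, where special vertices called black holes hold any number of tokens. Five rules simplify such graphs. A sixth removes a component behind a small separator, and is justified by a study of the journeys that tokens make inside components. Four further rules deal with parallel paths, fans, and combs in a planar embedding, and a last one deals with clique trees. We know of no other proof of the planar result, for which~\cite{Outer26} also refers to~\cite{BBM}.\footnote{We had access only to an excerpt of~\cite{Small26}, and make no comparison with its algorithmic results.}

We reprove the three results with two rules, assuming only textbook facts about graphs. We do not revisit the separate hardness result of~\cite{BBM} for split graphs.

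\subparagraph*{Reservoirs.}
Suppose that a connected set $K$ contains many vertices that are far from each other. Tokens kept far apart in $K$ can be rearranged at will. A token that arrives next to $K$ can thus be pulled inside and handed back later, and only the number of stored tokens matters. We call such a set a \emph{reservoir}. The definition allows some exceptional neighbors, the \emph{hubs}, which may carry initial or target tokens and may be adjacent to all of $K$. Our first rule exchanges one reservoir for another. It immediately settles graphs of maximum degree $\Delta$.

\begin{theorem}\label{thm-degree}
\TS\ parameterized by $k+\Delta$ has a kernel with $O(k\Delta^6(k+\Delta))$ vertices. In particular, it is \FPT.
\end{theorem}

For comparison, the reduced galactic instance of~\cite{BBM} has $k\Delta^{O(k^2)}$ vertices. A polynomial kernel was known for bipartite graphs of bounded degree~\cite{BBDLM}.

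\subparagraph*{Long paths and twin components.}
A large planar graph need not have a long shortest path, as a fan shows. However, if it has a long path, then it has a long shortest path \emph{once at most two vertices are deleted}. We find a reservoir in the breadth-first layers along this path, with its hubs among the deleted vertices, and we contract one of its edges. This one step replaces the analysis of parallel paths, fans, combs, and clique trees.

Since every long path leads to a reduction, we only have to look at separators when a depth-first search tree is shallow. There we find many components of bounded size, and so many \emph{identical} components. Our second rule deletes one of them. Its proof consists in giving each token its own copy, and no analysis of journeys is needed.

\begin{theorem}\label{thm-planar}
\TS\ is \FPT\ parameterized by $k+q$ on $K_{3,q}$-minor-free graphs. In particular, it is \FPT\ parameterized by $k$ on planar graphs.
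\end{theorem}

This includes graphs of bounded genus, an extension that is announced in~\cite{BBM}. In a chordal graph there can be more than two hubs, but they form a clique, and the same proof applies.

\begin{theorem}\label{thm-chordal}
\TS\ is \FPT\ parameterized by $k+\omega$ on chordal graphs of clique number $\omega$.
\end{theorem}

\subparagraph*{Origin of the ideas.}
Absorbing tokens into a large region is the idea behind the black holes of~\cite{BBM}. Bartier, Bousquet, Hanna, Mouawad, and Siebertz~\cite{BBHMS} carried it out without black holes on graphs of girth five. Our simulation extends theirs to allow hubs, and the path used for Theorem~\ref{thm-degree} is a simplified form of their gadget. Vertices complete to a region, pairs of tokens that block a region, and the repeated passage to a subinterval all have counterparts in the planar and chordal sections of~\cite{BBM}. The first half of the proof of Lemma~\ref{lem-packing} reproves a lemma of Bartier, Bousquet, Dallard, Lomer, and Mouawad~\cite{BBDLM}. Pruning identical subtrees is the usual method for bounded treedepth, a setting studied for reconfiguration by Wrochna~\cite{W18}. Lemma~\ref{lem-geodesic} is a variant of the theorem of Atserias, Dawar, and Kolaitis~\cite{ADK06} on scattered sets in minor-free graphs; see also~\cite{DK09}. What we add is the uniform treatment of hubs (Lemmas~\ref{lem-exchange} and~\ref{lem-contract}), which lets these tools cover every case.

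\subparagraph*{Further work.}
Our argument uses that at most two tokens can be on the hubs at once. If there are three, the first may enter the reservoir while the other two go on blocking each other.

\begin{question}
Is there an equally simple exchange rule for any bounded number of hubs?
\end{question}

The size bounds behind Theorems~\ref{thm-planar} and~\ref{thm-chordal} are towers of exponentials, in contrast with Theorem~\ref{thm-degree}.

\begin{question}
Does \TS\ have a polynomial kernel on planar graphs?
\end{question}

\subparagraph*{Organization of the paper.}
Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-reservoirs} presents the first rule and proves Theorem~\ref{thm-degree}, and Section~\ref{sec-twins} presents the second. Theorems~\ref{thm-planar} and~\ref{thm-chordal} are proved in Sections~\ref{sec-planar} and~\ref{sec-chordal}.

\section{Preliminaries}\label{sec-prelim}

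All graphs are finite and simple. For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A subscript names the graph when necessary. The set $X$ is \emph{connected} if $G[X]$ is connected. A \emph{geodesic} is a shortest path between its ends, and its length is its number of edges. Contracting an edge $e$ gives the simple graph $G/e$.

An instance is a tuple $(G,k,I_s,I_t)$ with $k\ge 1$. A \emph{configuration} is an independent set of size $k$. Slides can be undone, so reachability between configurations is an equivalence relation. A reduction rule is \emph{safe} if it preserves the answer; our rules never change $k$, $I_s$, or $I_t$. We assume that $G$ is connected. Otherwise we reject if some component contains different numbers of vertices of $I_s$ and $I_t$, and we treat the components with tokens separately.

\section{Reservoirs and the exchange rule (R1)}\label{sec-reservoirs}

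Let $K$ be a connected set. Distances between vertices of $K$ are measured in $G[K]$ throughout this section. A \emph{packing} of $K$ is a subset whose vertices are pairwise at distance at least $3$. A subset of $K$ is \emph{roomy} if it contains $3k$ vertices, called \emph{witnesses}, that are pairwise at distance at least $5$. Note that a vertex of $K$ is within distance $2$ of at most one witness.

\begin{lemma}\label{lem-packing}
If $K$ is roomy, then any two packings of $K$ of the same size $j\le k$ can be transformed into each other by slides in $G[K]$.
\end{lemma}

\begin{proof}
First let $X$ be a packing, $A\subseteq X$, $u\in A$, and $v\in X\setminus A$. We show by induction on $\mathrm{dist}(u,v)$ that $A$ can be transformed into $(A\setminus\{u\})\cup\{v\}$. Take a geodesic from $u$ to $v$ in $G[K]$. If it avoids $N[w]$ for all $w\in A\setminus\{u\}$, slide along it. Otherwise it contains a vertex of $N[w]$ for such a $w$. That vertex is at distance at least $2$ from both $u$ and $v$, so $\mathrm{dist}(w,v)$ and $\mathrm{dist}(u,w)$ are both smaller than $\mathrm{dist}(u,v)$. By induction we can replace $w$ by $v$, and then $u$ by $w$. It follows that subsets of equal size of one packing can be transformed into each other.

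Now let $A$ and $B$ be packings of size $j$. At least $3k-2j\ge j$ witnesses are at distance at least $3$ from $A\cup B$. Let $C$ consist of $j$ of them. Both $A\cup C$ and $B\cup C$ are packings, so we can go from $A$ to $C$ and from $C$ to $B$.
\end{proof}

\begin{definition}\label{def-reservoir}
A \emph{reservoir} is a roomy connected set $K$ together with a set $H\subseteq N(K)$ of \emph{hubs}, such that $H$ is a (possibly empty) clique or has two vertices, $(I_s\cup I_t)\cap N[K]\subseteq H$, and the following hold.
\begin{enumerate}[(i)]
\item For every $w\in N(K)$, either $K\setminus N(w)$ is roomy or $w$ is \emph{full}, meaning that $w$ is a hub adjacent to all of $N[K]\setminus H$.
\item If $H$ consists of two non-adjacent vertices, then either they can be named $x,y$ so that $(K\cap N(x))\setminus N(y)$ is roomy, or the reservoir is \emph{sealed}. The latter means that every vertex of $N(K)\setminus H$ is adjacent to both hubs, and every vertex of $K$ is adjacent to both or to neither.
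\end{enumerate}
\end{definition}

The basic case is $H=\emptyset$. The definition then says that no token starts or ends in $N[K]$, and that every neighbor of $K$ misses a roomy part of $K$.

\begin{itemize}
\item Reduction rule R1 (exchange rule): Let $K$ and $K'$ be reservoirs in graphs $G$ and $G'$ with $G-K=G'-K'$ and $N_G(K)=N_{G'}(K')$. If they have the same hubs and the same full vertices, and both or neither are sealed, then replace $G$ by $G'$.
\end{itemize}

\begin{lemma}\label{lem-exchange}
The exchange rule is safe.
\end{lemma}

\begin{proof}
By symmetry, it suffices to simulate in $G'$ a sequence of slides from $I_s$ to $I_t$ in $G$. We write $\sim$ for reachability in $G'$.

Call a configuration $A$ of $G$ \emph{plain} if $A\cap N[K]\subseteq H$. A plain configuration is also a configuration of $G'$, and $I_s$ and $I_t$ are plain. Call $A$ \emph{locked} if it is plain, the reservoir is sealed, and $A$ contains both hubs. We associate with each $A$ a configuration $A^*$ of $G'$. If $A$ is locked, then $A^*=A$. Otherwise
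\[
A^*=(A\setminus N[K])\ \cup\ \bigl(\text{a packing of $K'$ of size } |A\cap N[K]|\bigr).
\]
No vertex of $A\setminus N[K]$ has a neighbor in $K'$. By Lemma~\ref{lem-packing}, all choices of the packing are therefore equivalent under $\sim$, and we may use whichever is convenient.

\emph{Every plain $A$ satisfies $A\sim A^*$.}
This is trivial if $A$ is locked or contains no hub. If $A$ contains exactly one hub, slide its token into $K'$. Otherwise $A$ contains two hubs and the reservoir is not sealed. Name the hubs $x,y$ as in (ii) for $K'$, and let $c\in K'$ be a neighbor of $y$. Some witness $c'$ of $(K'\cap N(x))\setminus N(y)$ is at distance at least $3$ from $c$. Slide from $x$ to $c'$, and then from $y$ to $c$.

\emph{If a slide from $u$ to $v$ turns $A$ into $B$ in $G$, then $A^*\sim B^*$.}
If $A$ and $B$ are both plain, the same slide is valid in $G'$, so $A^*\sim A\sim B\sim B^*$. Assume from now on that they are not both plain.

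Then neither is locked. Indeed, suppose that $A$ is locked. As $B$ is not plain, $v\in N[K]\setminus H$. Either $v\in N(K)\setminus H$, or $v\in K$ and $u$ is a hub. In both cases $v$ is adjacent to both hubs, since the reservoir is sealed. One of the hubs is still in $B$, a contradiction. The same argument applies to $B$.

If $u,v\in N[K]$, we may take $A^*=B^*$. If $u,v\notin N[K]$, the same slide turns $A^*$ into $B^*$. Up to reversing the slide, the remaining case is $u\notin N[K]$ and $v\in N(K)$. If $v$ were full, then $B$ would be plain, and so would $A$. Hence $K'\setminus N(v)$ is roomy. Let $c\in K'$ be a neighbor of $v$, and choose the packing of $A^*$ among the witnesses of $K'\setminus N(v)$ at distance at least $3$ from $c$. The token on $u$ can now slide to $v$: this vertex has no neighbor in the packing, and the other tokens are on vertices of $B$. The token can then slide on to $c$. The tokens in $K'$ again form a packing, so we have reached $B^*$.

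Together, the two statements give $I_s\sim I_s^*\sim I_t^*\sim I_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-degree}]
Let $S=I_s\cup I_t$. Then $|N(S)|\le 2k\Delta$, so $G-N[S]$ has at most $2k\Delta^2$ components. Let $K$ be one with at least $(3k+\Delta)(\Delta+1)^4$ vertices. A ball of radius $4$ has at most $(\Delta+1)^4$ vertices, so we can greedily pick $3k+\Delta$ vertices of $K$ pairwise at distance at least $5$. Every vertex of $N(K)$ is non-adjacent to at least $3k$ of them. Thus $K$ is a reservoir without hubs.

Exchange $K$ for a path on $15k$ vertices whose first vertex is joined to all of $N(K)$. This path is also a reservoir without hubs, with every fifth vertex as a witness. The exchange affects neither the other components nor the edges incident with them, so we can perform it on every large component in turn. This takes polynomial time and leaves at most $2k(\Delta+1)+2k\Delta^2(3k+\Delta)(\Delta+1)^4$ vertices.
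\end{proof}

The resulting graph may have maximum degree larger than $\Delta$, but that degree is still polynomial in the parameter.

\section{The twin-component rule (R2)}\label{sec-twins}

Let $X\subseteq V(G)$. Two components of $G-X$ are \emph{twins} if some isomorphism between them preserves the neighborhood in $X$ of every vertex.

\begin{itemize}
\item Reduction rule R2 (twin-component rule): If $C_0,\ldots,C_k$ are distinct, pairwise twin components of $G-X$, all disjoint from $I_s\cup I_t$, then delete $C_0$.
\end{itemize}

\begin{lemma}\label{lem-twins}
The twin-component rule is safe.
\end{lemma}

\begin{proof}
A sequence of slides in $G-C_0$ is valid in $G$. Conversely, take a sequence from $I_s$ to $I_t$ in $G$, number the tokens $1,\ldots,k$, and identify each $C_i$ with $C_0$ by a fixed isomorphism as above. Whenever token $i$ is in $C_0\cup\dots\cup C_k$, put it on the corresponding vertex of $C_i$ instead. Relocated tokens lie in different components and keep their neighbors in $X$. So configurations remain configurations and slides remain slides. The new sequence has the same ends and avoids $C_0$.
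\end{proof}

\begin{lemma}\label{lem-dfs}
There is a computable function $g$ with the following property. Given an integer $L$ and an instance with more than $g(k,L)$ vertices, we can find either a path on $L$ vertices or an application of R2 that leaves the graph connected. The running time is \FPT\ in $k+L$.
\end{lemma}

\begin{proof}
If $|X|\le L$, the components of $G-X$ with at most $a$ vertices fall into at most $\tau(a)=a2^{a(a+L)}$ classes of twins. Define
\[
a_0=1,\qquad a_{h+1}=1+a_h\bigl(2k+k\,\tau(a_h)\bigr),\qquad g(k,L)=a_L.
\]
Compute a depth-first search tree. We may assume that every path from the root to a leaf has fewer than $L$ vertices. Call a vertex of height $h$ \emph{heavy} if its subtree has more than $a_h$ vertices. The root is heavy and the leaves are not.

Let $v$ be a heavy vertex of minimum height $h$, and let $X$ consist of $v$ and its ancestors. Every edge of $G$ joins a vertex to one of its ancestors, so the subtrees of the children of $v$ induce components of $G-X$. Each has at most $a_{h-1}$ vertices, so there are more than $2k+k\,\tau(a_{h-1})$ of them. At most $2k$ meet $I_s\cup I_t$, and among the others $k+1$ are pairwise twins. As their size is bounded, we can sort them into classes by brute force. Deleting a subtree leaves the rest of the tree connected.
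\end{proof}

\section{Planar graphs}\label{sec-planar}

It remains to reduce a graph that has a long path. We first turn the path into a long geodesic by setting a few vertices aside, and then find a reservoir along the geodesic. Both lemmas are stated so that they also apply in Section~\ref{sec-chordal}.

\subsection{From long paths to long geodesics}

\begin{lemma}\label{lem-geodesic}
For all $p,q,r\ge1$ there is a computable $L=L(p,q,r)$ with the following property. Given a $K_{p,q}$-minor-free graph $G$ and a path $P$ on $L$ vertices in $G$, we can find in polynomial time a set $Z$ of fewer than $p$ vertices and a geodesic of $G-Z$ of length $r$.
\end{lemma}

\begin{proof}
Let $n_p=p^2(rq+1)$, $n_{i-1}=p\,n_i^{\,r}$, and $L=n_0$. Starting with $U_0=V(P)$, we construct in round $i=1,\ldots,p$ a vertex $z_i$ and a set $U_i\subseteq U_{i-1}\setminus\{z_i\}$ of size at least $n_i$.

In round $i$, let $Z=\{z_1,\ldots,z_{i-1}\}$. Since $P-Z$ has at most $p$ components, some component of $G-Z$ contains at least $n_i^{\,r}$ vertices of $U_{i-1}$. Compute a breadth-first search tree of that component. If its depth is at least $r$, we have the geodesic and stop. Otherwise, keep in the tree only the vertices of $U_{i-1}$ and their ancestors. What remains has at least $n_i^{\,r}$ vertices and depth less than $r$, so some vertex $z_i$ has at least $n_i$ children. Form $U_i$ by choosing one vertex $u\in U_{i-1}$ in the subtree of each child. The tree path from $u$ to that child is the \emph{$i$-th leg} of $u$. The $i$-th legs are pairwise disjoint, and each has at most $r$ vertices and contains a neighbor of $z_i$.

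Suppose that all $p$ rounds are completed. For $u\in U_p$, let $B_u$ be the union of the $p$ legs of $u$. This set is connected, has at most $pr$ vertices, and contains a neighbor of every $z_i$. A vertex of $G$ lies in at most $p$ of these sets. Hence at most $p^2$ of them contain some $z_i$, and each meets at most $p^2r$ of them, itself included. By the choice of $n_p$, we can greedily select $q$ pairwise disjoint sets $B_u$ that avoid $z_1,\ldots,z_p$. Together with these vertices they form a $K_{p,q}$ minor, a contradiction.
\end{proof}

\subsection{Reducing along a geodesic}

\begin{lemma}\label{lem-contract}
Let $m=30k$ and $r(k,z)=(2k+1)(m^{2^z+1}+2)$. Suppose that we are given a set $Z$ of at most $z$ vertices and a geodesic of $G-Z$ of length $r=r(k,z)$. If $|Z|\le2$ or $G$ is chordal, then we can find in polynomial time an edge with no end in $I_s\cup I_t$ whose contraction is safe.
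\end{lemma}

\begin{proof}
Let $F=G-Z$ and let $v_0,\ldots,v_r$ be the geodesic. The \emph{level} of a vertex $v$ of $F$ is its distance from $v_0$ in $F$, and its \emph{trace} is $N(v)\cap Z$. The levels of adjacent vertices differ by at most one. For an interval $J\subseteq\{0,\ldots,r\}$, consider the subgraph of $F$ induced by the levels in $J$, and let $W(J)$ be the vertex set of its component containing the vertices $v_i$, $i\in J$. Note that $J'\subseteq J$ implies $W(J')\subseteq W(J)$.

\medskip\noindent\textbf{Step 1: Choosing the levels.}
As $|I_s\cup I_t|\le2k$, there is an interval $J$ of $m^{2^z+1}$ levels such that no vertex of $I_s\cup I_t$ has its level in $J$ or next to $J$. Split $J$ into $m$ consecutive intervals $J_1,\ldots,J_m$ of equal length. If fewer traces occur in some $W(J_i)$ than in $W(J)$, replace $J$ by $J_i$ and repeat. This happens at most $2^z-1$ times. In the end each $J_i$ has at least $m$ levels and, writing $W=W(J)$ and $W_i=W(J_i)$,
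\begin{equation}\label{eq-traces}
\text{every trace that occurs in $W$ occurs in every $W_i$.}
\end{equation}

Let $H=N(W)\cap Z$. Then $H$ is a clique or has two vertices. This is clear if $|Z|\le2$. If $G$ is chordal, suppose that $x,y\in H$ are non-adjacent. By~\eqref{eq-traces}, both have neighbors in $W_1$ and in $W_3$, and there is no edge between these two sets. A shortest $xy$-path through $W_1$ and a shortest $xy$-path through $W_3$ then form an induced cycle of length at least four, which is impossible.

\medskip\noindent\textbf{Step 2: A sufficient condition.}
Call a subset of $W$ \emph{tall} if it contains $3k+2$ vertices whose levels pairwise differ by at least $6$. We claim that it suffices to find a tall connected set $K\subseteq W$ whose hubs, defined as $N(K)\cap Z$, satisfy (i) and (ii) of Definition~\ref{def-reservoir} with ``tall'' in place of ``roomy''.

To see this, let $e$ be any edge of $G[K]$. Of the $3k+2$ vertices in the definition of a tall set, at most one is an end of $e$, and at most one is adjacent to any given vertex of $F$. Contracting $e$ decreases distances by at most one. So every tall subset of $K$ provides $3k$ witnesses both before and after the contraction, even if we must avoid the neighbors of one vertex of $F$. In particular, (i) also holds for the vertices of $N(K)\setminus Z$. By the choice of $J$, the vertices of $I_s\cup I_t$ in $N[K]$ are hubs. Finally, contraction preserves being full and being sealed. Thus passing from $G$ to $G/e$ is an application of R1.

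\medskip\noindent\textbf{Step 3: Choosing $K$.}
Let $K_0=W(J_2\cup\dots\cup J_{m-1})$. For each trace that occurs in $W$, the vertices of $K_0$ with that trace form a tall set: by~\eqref{eq-traces} we can take one in each of $W_2,W_4,\ldots,W_{m-2}$.

Consider any connected set $K$ with $K_0\subseteq K$ and $N_F[K]\subseteq W$, for instance $K_0$ itself. It is tall, and its set of hubs is $H$. A hub adjacent to all of $W$ is full, and any other hub misses a tall subset of $K_0$. So (i) holds for the hubs. Likewise, if some vertex of $W$ is adjacent to a hub $x$ but not to a hub $y$, then $(K\cap N(x))\setminus N(y)$ is tall. We can therefore take $K=K_0$, unless $H$ consists of two non-adjacent vertices $x,y$ with the same neighbors in $W$.

In that last case, consider the components of $F[W\setminus N(x)]$. They have no neighbors in $Z$. If one of them is tall, we take it as $K$, and there are no hubs to check. Otherwise each of them occupies at most $6(3k+1)\le m-2$ consecutive levels. Let $K$ be the union of $K_0$ and all the components that meet $N_F[K_0]$. This set is connected. Since $J_1$ and $J_m$ have at least $m$ levels each, all levels of $N_F[K]$ lie in $J$. Hence $N_F[K]\subseteq W$, and (i) holds for the hubs as above. Every vertex of $N_F(K)$ is adjacent to $x$, since otherwise it would belong to one of the components that we added. As $x$ and $y$ have the same neighbors in $W$, the set $K$ is sealed, and (ii) holds.
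\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-planar}]
Let $p=3$ and $L=L(p,q,r(k,p-1))$. While $G$ has more than $g(k,L)$ vertices, apply Lemma~\ref{lem-dfs}. If it returns an application of R2, perform it. If it returns a path, then Lemma~\ref{lem-geodesic} gives a set $Z$ of at most two vertices and a geodesic of $G-Z$, and we contract the edge provided by Lemma~\ref{lem-contract}.

Each iteration is safe, takes \FPT\ time, decreases the number of vertices, and keeps the graph connected and $K_{3,q}$-minor-free. After fewer than $n$ iterations at most $g(k,L)$ vertices remain, and we decide reachability by a search through all configurations. Planar graphs have no $K_{3,3}$ minor, so they are covered by $q=3$.
\end{proof}

\section{Chordal graphs of bounded clique size}\label{sec-chordal}

\begin{proof}[Proof of Theorem~\ref{thm-chordal}]
A chordal graph of clique number $\omega$ has treewidth $\omega-1$. It therefore has no minor of minimum degree at least $\omega$, and in particular no $K_{\omega,\omega}$ minor. Vertex deletion and edge contraction preserve both chordality and the absence of this minor. So we can run the algorithm of Theorem~\ref{thm-planar} with $p=q=\omega$. The set $Z$ now has up to $\omega-1$ vertices, and Lemma~\ref{lem-contract} applies because the graph is chordal.
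\end{proof}

\end{document}
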